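\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Semisymmetric Koornwinder polynomials]{Semisymmetric Koornwinder polynomials\\ and spherical functions of Gross--Prasad pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a six-parameter family of $q$-orthogonal polynomials in $N$ variables which are invariant under a product of two hyperoctahedral groups. We prove their orthogonality, a $q$-difference equation, and product formulas for their quadratic norms and special values. The Koornwinder polynomials, with all their parameters, form a subfamily. For $q\to0$ the new polynomials yield the spherical functions of the $p$-adic Gross--Prasad pair $(SO(N+1)\times SO(N),SO(N))$. For $q\to1$ their highest components tend to Knop's semisymmetric Jack polynomials, which contain the spherical polynomials of matrix-vector pairs. Like the Macdonald polynomials they therefore degenerate to both $p$-adic and real spherical functions, in arbitrary rank, but for Gelfand pairs that are not symmetric.
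\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

The Macdonald polynomials \cite{M} are a common deformation of two theories of spherical functions. For $q\to1$ they give the zonal spherical functions of compact symmetric spaces, and for $q=0$ those of $p$-adic groups. The most general family of classical type is that of Koornwinder \cite{K}, which has six parameters. Its quadratic norms and special values were found by van Diejen \cite{vD} and Sahi \cite{Sahi}.

Quantum groups give a meaning to the intermediate values of $q$. Noumi, Dijkhuizen and Sugitani \cite{NDS} realized Koornwinder polynomials as zonal spherical functions on a one-parameter family of quantum Grassmannians. Dijkhuizen and Stokman \cite{DS} passed to the end point of this family and obtained multivariable big and little $q$-Jacobi polynomials. Onn \cite{O} used the latter to connect real and $p$-adic Grassmannians. The work of Letzter \cite{L}, and recently of Schl\"osser \cite{Sch} and Han \cite{H}, has carried the identification over to general quantum symmetric pairs. In all these cases the polynomials that appear belong to the Macdonald--Koornwinder family or are limits of it.

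Spherical functions exist for every Gelfand pair, however, and many important Gelfand pairs are not symmetric. A basic example is the Gross--Prasad pair $(SO(N+1)\times SO(N),SO(N))$, which governs the restriction of representations from an orthogonal group to the next smaller one \cite{GP}. Over a $p$-adic field its spherical functions were computed by Kato, Murase and Sugano \cite{KMS}, and Sakellaridis \cite{Sak} has extended their formula to a large class of spherical varieties. On the real side, Knop \cite{Kn} studied the spherical polynomials of matrix-vector pairs and embedded them in a one-parameter family analogous to the Jack polynomials. He called these polynomials \emph{semisymmetric}, because they are symmetric in the variables of odd and of even index separately. It is natural to ask whether there is a Macdonald--Koornwinder theory for such pairs, that is, a family of $q$-orthogonal polynomials with explicit norms which lies between the $p$-adic and the real functions.

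In this paper we construct such a family. We split $N$ variables into two sets according to the parity of the index. Each set carries the denominator of an affine root system of type $C$. The two sets are coupled by the factors $1/(sz_i^{\pm1}z_j^{\pm1};q)_\infty$, which deform the local $L$-factor of the Gross--Prasad pair. One set has three boundary parameters $a,b,c$, and the other has one, $d$. We orthogonalize the monomials along a partial order that interleaves the two sets. The main result, Theorem \ref{th:main}, says that the polynomials so obtained are orthogonal also when their degrees are incomparable, and it evaluates their norms and their values at a special point. The polynomials that involve only the variables of even index are exactly the Koornwinder polynomials. In particular we obtain another proof of the norm and evaluation formulas of \cite{vD}, \cite{Sahi}.

The proof uses four first-order $q$-difference operators which shift the parameters. They are modelled on the operators of Rains \cite{R1} for Koornwinder polynomials. Their triangularity reduces to the inequality $k(k\pm1)\geq0$ for integers $k$, and this is what singles out the weight function. The operators determine the norms up to a function of $s$ and $abcd$. That function is found on the hypersurface $ab=1$, where the theory in $N$ variables collapses onto the theory in $N-1$ variables with the two sets interchanged. Shifting parameters and then letting two of them multiply to $1$ is a known way of evaluating beta integrals, see for instance \cite{R2}. Here it is applied to the polynomials themselves.

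Some related work should be mentioned. Weight functions which couple two sets of variables in this way were used by Gustafson \cite{G1} to prove his $q$-Selberg integral. For $N=2$ our polynomials are among the two-variable Askey--Wilson polynomials of Koelink and Van der Jeugt \cite{KV} and Gasper and Rahman \cite{GR}. The genus two Macdonald polynomials of Arthamonov and Shakirov \cite{AS} belong to a similar weight in three variables, with other boundary factors. Macdonald-type symmetric functions of type $A$ in several sets of variables were introduced by Shoji \cite{Sh}. We are not aware of an earlier occurrence of the present family for $N\geq3$. We do not realize the whole family on a quantum homogeneous space for $0<q<1$, and we do not treat the pairs $SO(M)\subset SO(N+1)$ with $M<N$.

The paper is arranged as follows. Section \ref{section:koornwinder} recalls the Koornwinder polynomials and two integrals of Gustafson. In section \ref{section:polynomials} we define the new polynomials, state the main theorem and identify the Koornwinder subfamily. The difference operators are studied in section \ref{section:operators}. Orthogonality is proved in section \ref{section:orthogonality}, and the norms and special values are computed in section \ref{section:norms}. The limit transitions $q\to0$ and $q\to1$ are the subject of sections \ref{section:padic} and \ref{section:real}.

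Except in the last two sections, $q\in(0,1)$ is fixed. We write
$(x_1,\dots,x_k)_\infty=\prod_{i=1}^k\prod_{j\geq0}(1-q^jx_i)$. A sign $\pm$ inside such a symbol means that the product is taken over all choices of signs. Integrals over the compact torus $\TT^m$ are with respect to the normalized Haar measure.

\section{Koornwinder polynomials and Gustafson's integrals}\label{section:koornwinder}

Let $t,t_0,\dots,t_3\in(-1,1)$. The Koornwinder weight function in $n$ variables is
\[
\Delta_K(x;t_0,t_1,t_2,t_3;t)=\prod_{i=1}^n\frac{(x_i^{\pm2})_\infty}{\prod_{k=0}^3(t_kx_i^{\pm1})_\infty}
\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1})_\infty}{(tx_i^{\pm1}x_j^{\pm1})_\infty}.
\]
For $\gamma,\gamma'\in\ZZ^m$ we write
\begin{equation}\label{e:order}
\gamma\leq\gamma'\iff\gamma_1+\dots+\gamma_p\leq\gamma'_1+\dots+\gamma'_p\quad(1\leq p\leq m).
\end{equation}
Let $\lambda$ be a partition with at most $n$ parts. The Koornwinder polynomial $P^K_\lambda(x;t_0,t_1,t_2,t_3;t)$ is a Laurent polynomial invariant under permutations and inversions of the $x_i$. It is the orbit sum of $x^\lambda$ plus a combination of orbit sums of $x^\mu$ with $\mu<\lambda$, and it is orthogonal to the latter with respect to $\Delta_K$ on $\TT^n$.

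We shall use two integrals of Gustafson \cite{G1}, \cite{G2}. For $|u_k|<1$,
\begin{equation}\label{e:GI}
\frac1{2^mm!}\int_{\TT^m}\frac{\prod_i(y_i^{\pm2})_\infty\prod_{i<j}(y_i^{\pm1}y_j^{\pm1})_\infty}
{\prod_{i=1}^m\prod_{k=1}^{2m+2}(u_ky_i^{\pm1})_\infty}\,dy
=\frac{(u_1\cdots u_{2m+2})_\infty}{(q)_\infty^m\prod_{k<l}(u_ku_l)_\infty},
\end{equation}
and
\begin{equation}\label{e:GII}
\frac1{2^nn!}\int_{\TT^n}\Delta_K(x)\,dx
=\prod_{j=1}^n\frac{(t,t^{n+j-2}t_0t_1t_2t_3)_\infty}{(t^j,q)_\infty\prod_{k<l}(t_kt_lt^{j-1})_\infty}.
\end{equation}

\section{Semisymmetric Koornwinder polynomials}\label{section:polynomials}

Fix $N\geq1$ and put $n=\lfloor N/2\rfloor$. Split $\{1,\dots,N\}$ into
\[
X=\{N,N-2,\dots\},\qquad Y=\{N-1,N-3,\dots\}.
\]
We write $i\sim j$ if $i$ and $j$ have the same parity. The symbols $\prod_{i\sim j}$ and $\prod_{i\not\sim j}$ always denote products over pairs $i<j$. Let $\cW$ be the group generated by the inversions $z_i\mapsto z_i^{-1}$ and the permutations of $z_1,\dots,z_N$ that preserve $X$ and $Y$. It is the Weyl group of a root system of type $C_{|X|}\times C_{|Y|}$, with positive roots
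\[
R^+=\{e_i\pm e_j\mid i<j,\ i\sim j\}\cup\{2e_i\}.
\]
Let $\cA$ be the algebra of $\cW$-invariant Laurent polynomials.

Every $\cW$-orbit in $\ZZ^N$ contains exactly one vector $\gamma$ with $\gamma_i\geq0$ and $\gamma_i\geq\gamma_{i+2}$ for all $i$. As in \cite{Kn}, we index these vectors by partitions $\nu$ with at most $N$ parts:
\[
\hat\nu_i=\nu_i-\nu_{i+1}+\nu_{i+2}-\cdots,\qquad
\nu_i=\hat\nu_i+\hat\nu_{i+1}\quad(\hat\nu_{N+1}=0).
\]
Put $\|\nu\|=\sum_i\hat\nu_i=\nu_1+\nu_3+\cdots$. The orbit sums $m_\nu=\sum_{\gamma\in\cW\hat\nu}z^\gamma$ form a basis of $\cA$. We order the partitions by
\[
\mu\leq\nu\iff\hat\mu\leq\hat\nu\quad\text{in the sense of \eqref{e:order}}.
\]
Note that this order interleaves the two sets of variables. We have $w\hat\nu\leq\hat\nu$ for all $w\in\cW$, and only finitely many $\mu$ lie below a given $\nu$.

Let $s$ and the entries of $\bt=(a,b,c;d)$ lie in $(-1,1)$, and put $A=abcd$. Define
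\begin{equation}\label{e:weight}
\Delta(z;\bt)=\prod_{i\in X}\frac{(z_i^{\pm2})_\infty}{(az_i^{\pm1},bz_i^{\pm1},cz_i^{\pm1})_\infty}
\prod_{i\in Y}\frac{(z_i^{\pm2})_\infty}{(dz_i^{\pm1})_\infty}\cdot
\frac{\prod_{i\sim j}(z_i^{\pm1}z_j^{\pm1})_\infty}{\prod_{i\not\sim j}(sz_i^{\pm1}z_j^{\pm1})_\infty}
\end{equation}
and
\[
\langle f,h\rangle_\bt=\frac1{|\cW|}\int_{\TT^N}f(z)h(z)\Delta(z;\bt)\,dz\qquad(f,h\in\cA).
\]
This bilinear form is positive definite on the real span of the $m_\nu$. The \emph{semisymmetric Koornwinder polynomial} $P_\nu(z;\bt)$ is determined by
\begin{equation}\label{e:def}
(i)\ P_\nu=m_\nu+\sum_{\mu<\nu}c_{\nu\mu}m_\mu,\qquad
(ii)\ \langle P_\nu,m_\mu\rangle_\bt=0\ \text{ for }\mu<\nu.
\end{equation}
It is symmetric in $a,b,c$ and real analytic in $(s,\bt)\in(-1,1)^5$. The parameter $s$ is never shifted, and we leave it out of the notation.

To a partition $\nu$ we attach the spectral point
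\[
\xi^\nu=(s^{N-1}q^{\nu_1},s^{N-2}q^{\nu_2},\dots,q^{\nu_N}).
\]
We also need the two products
\begin{align*}
C_+(\xi;\bt)={}&\prod_{i\in X}(ab\xi_i,ac\xi_i)_\infty\prod_{i\in Y}(ad\xi_i,q^{-1}A\xi_i)_\infty\\
&\times\prod_{i\sim j}\frac{(q^{-1}sA\xi_i\xi_j)_\infty}{(\xi_i/\xi_j)_\infty}
\prod_{i\not\sim j}\frac{(s\xi_i/\xi_j)_\infty}{(q^{-1}A\xi_i\xi_j)_\infty},\\
C_-(\xi;\bt)={}&\prod_{i\in X}(q\xi_i,bc\xi_i)_\infty\prod_{i\in Y}(bd\xi_i,cd\xi_i)_\infty\\
&\times\prod_{i\sim j}\frac{(s^{-1}A\xi_i\xi_j)_\infty}{(q\xi_i/\xi_j)_\infty}
\prod_{i\not\sim j}\frac{(qs^{-1}\xi_i/\xi_j)_\infty}{(A\xi_i\xi_j)_\infty}.
\end{align*}
Their product $C_+C_-$ is symmetric in $a,b,c$.

\begin{thm}\label{th:main}
Let $\mu,\nu$ be partitions with at most $N$ parts.
\begin{enumerate}
\item[(i)] $\langle P_\nu,P_\mu\rangle_\bt=0$ if $\mu\neq\nu$.
\item[(ii)] The quadratic norms are given by
\[
\langle P_\nu,P_\nu\rangle_\bt=\frac1{C_+(\xi^\nu;\bt)\,C_-(\xi^\nu;\bt)}.
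\]
\item[(iii)] At the point $z^*=(as^{N-1},\dots,as,a)$ one has
\[
P_\nu(z^*;\bt)=(z^*)^{-\hat\nu}\,\frac{C_+(\xi^0;\bt)}{C_+(\xi^\nu;\bt)}.
\]
\end{enumerate}
Here \textup{(ii)} and \textup{(iii)} are identities of meromorphic functions of the parameters.
\end{thm}

The proof will be completed in section \ref{section:norms}. In the rest of this section we relate the $P_\nu$ to Koornwinder polynomials and treat the case $\nu=0$.

\begin{prop}\label{th:subfamily}
Let $\nu=(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)$, followed by $0$ if $N$ is odd, and put $x_j=z_{2j}$. Then
\[
P_\nu(z;\bt)=\begin{cases}P^K_\lambda(x;a,b,c,sd;s^2)&\text{if $N$ is even},\\
P^K_\lambda(x;sa,sb,sc,d;s^2)&\text{if $N$ is odd}.\end{cases}
\]
\end{prop}

\begin{proof}
Integrate \eqref{e:weight} over the $m=N-n$ variables of odd index and divide by $2^mm!$. We can use \eqref{e:GI}, with the parameters $sx_j^{\pm1},d,0$ if $N$ is even and $sx_j^{\pm1},a,b,c,0$ if $N$ is odd. The result is
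\begin{equation}\label{e:marginal}
\frac{\Delta_K(x;a,b,c,sd;s^2)}{(q)_\infty^n(s^2)_\infty^n},\qquad\text{respectively}\qquad
\frac{\Delta_K(x;sa,sb,sc,d;s^2)}{(q)_\infty^{n+1}(s^2)_\infty^n(ab,ac,bc)_\infty}.
\end{equation}
Now $\hat\nu=(0,\lambda_1,0,\lambda_2,\dots)$. If $\mu\leq\nu$ then $\hat\mu_1=0$, so all entries of $\hat\mu$ with odd index vanish. The conditions \eqref{e:def} therefore involve only functions of $x$, and by \eqref{e:marginal} they are the conditions defining $P^K_\lambda$.
\end{proof}

\begin{lem}\label{th:zero}
With $\xi=\xi^0$ we have
\begin{align*}
C_+(\xi;\bt)&=\prod_{i\in X}(ab\xi_i,ac\xi_i)_\infty\prod_{i\in Y}(ad\xi_i)_\infty\prod_{j=1}^n(s^{2j})_\infty,\\
C_-(\xi;\bt)&=(q)_\infty^N\prod_{i\in X}(bc\xi_i)_\infty\prod_{i\in Y}(bd\xi_i,cd\xi_i)_\infty\prod_{j=1}^n\frac1{(As^{2N-2j-1})_\infty}.
\end{align*}
Moreover, Theorem \ref{th:main}\textup{(ii)} holds for $\nu=0$.
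\end{lem}

\begin{proof}
The coordinates of $\xi^0$ are $1,s,\dots,s^{N-1}$. Passing from $N=M$ to $N=M+1$ adds the coordinate $s^M$. The new factors with $ab,\dots,cd$ are the displayed ones, and the other new factors telescope as follows.

In $C_+$ the factors containing $A$ cancel. The factors containing $\xi_i/\xi_j$ give $(s^{M+1})_\infty$ if $M$ is odd and $1$ if $M$ is even. In $C_-$ the factors not containing $A$ give $(q)_\infty$. The factors containing $A$ give $1/(As^{2M-1})_\infty$ if $M$ is odd and $(As^{M-1})_\infty/(As^{2M-1})_\infty$ if $M$ is even. The two formulas follow by induction. Integrating \eqref{e:marginal} by means of \eqref{e:GII} gives the reciprocal of their product.
\end{proof}

\begin{rem}
Write $p_k$ for the monic Askey--Wilson polynomials. For $N=1$ we get the continuous dual $q$-Hahn polynomials $p_k(z;a,b,c,0)$, and for $N=2$
\[
P_\nu=p_{\nu_1-\nu_2}(z_1;d,sz_2,s/z_2,0)\,p_{\nu_2}(z_2;a,b,c,sdq^{\nu_1-\nu_2}),
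\]
cf.\ \cite{KV}, \cite{GR}. By Proposition \ref{th:subfamily}, the zonal spherical functions on the one-parameter family of quantum Grassmannians of rank $l$ \cite[\S7]{DS} occur among the $P_\nu$ for $N=2l$ and $s^2=q$. This requires the rational continuation in the parameters given in section \ref{section:orthogonality}.
\end{rem}

\section{First-order $q$-difference operators}\label{section:operators}

Let $g_X,g_Y$ be Laurent polynomials in one variable. Put $g_i=g_X$ for $i\in X$ and $g_i=g_Y$ for $i\in Y$, and define
\[
\Phi_g(z)=\prod_{i=1}^N\frac{g_i(z_i)}{1-z_i^2}\cdot\frac{\prod_{i\not\sim j}(1-sz_iz_j)}{\prod_{i\sim j}(1-z_iz_j)},
\qquad
(D_gf)(z)=\sum_{\si\in\{\pm1\}^N}\Phi_g(z^\si)f(q^{\si/2}z).
\]
Here $z^\si=(z_i^{\si_i})_i$ and $q^{\si/2}z=(q^{\si_i/2}z_i)_i$. The operator $D_g$ preserves $\cA$. Indeed, let $\rho$ be half the sum of $R^+$, and let $\delta=z^\rho\prod_{\alpha\in R^+}(1-z^{-\alpha})$ be the Weyl denominator. Then $\delta\Phi_g$ is a Laurent polynomial, and for $f\in\cA$
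\[
D_gf=\frac1{|X|!\,|Y|!}\,\delta^{-1}\sum_{w\in\cW}\det(w)\,w\bigl(\delta(z)\Phi_g(z)f(q^{1/2}z)\bigr)\in\cA.
\]

We need four of these operators. They are listed in the following table, together with data $\beta$, $Z$, $u$ for the next lemma. The vector $1_X$ is the indicator of $X$.
\[
\begin{array}{c|c|c|c|c|c}
D_g&g_X(z)&g_Y(z)&\beta&Z&u\\ \hline
D_0(a,d)&1-az&1-dz&0&Y&ad\\
R_\bt&z^{-1}(1-az)(1-bz)(1-cz)&1-dz&1_X&Y&A\\
D_1(b,c)&(1-bz)(1-cz)&1&0&X&bc\\
L&z&1&-1_X&X&1
\end{array}
\]
For $Z=X,Y$ put
\[
\pi_Z(u;\xi)=\prod_{i\in Z}(1-u\xi_i),\qquad\pi_Z^\nu(u)=\pi_Z(u;\xi^\nu).
\]

\begin{lem}\label{th:triangular}
For each of the four operators,
\[
D_gm_\nu=q^{-\|\nu\|/2}\,\pi_Z^\nu(u)\,z^{\hat\nu+\beta}+(\text{monomials $z^\gamma$ with $\gamma<\hat\nu+\beta$}).
\]
\end{lem}

\begin{proof}
The coefficients of $D_gm_\nu$ are polynomial in the parameters, so we may assume that the parameters are non-zero. We expand in formal series $\sum_{\gamma'\leq\gamma}c_{\gamma'}z^{\gamma'}$, which corresponds to the region $|z_1|\gg\dots\gg|z_N|\gg1$. Put $\eta_i=(-1)^{N-i}$ and $\ep_i=(1+\si_i)/2$. Let $h_i$ and $l_i$ be the highest and lowest exponents in $g_i$, and let $g_i^\circ$ be its highest coefficient. In all four cases the lowest coefficient is $1$, $g_X^\circ g_Y^\circ=u$, and
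\[
l_i=-\beta_i,\qquad h_i+l_i=1+e\eta_i,
\]
where $e=0$ if $Z=Y$ and $e=1$ if $Z=X$.

For $i<j$ the monomial $z_i^{\si_i}z_j^{\si_j}$ is large exactly when $\ep_i=1$. The leading term of $\Phi_g(z^\si)$ is therefore
\begin{equation}\label{e:leading}
\prod_{\ep_i=0}z_i^{-l_i}\prod_{\ep_i=1}\Bigl(-\eta_i\,s^{\lceil(N-i)/2\rceil}g_i^\circ\,z_i^{h_i-2}
\prod_{j>i}(z_iz_j^{\si_j})^{-\eta_i\eta_j}\Bigr).
\end{equation}
Let $\gamma$ be its exponent, and put
\[
k_p=\sum_{i\leq p}\eta_i\ep_i,\qquad\tau_p=\sum_{j>p}\eta_j.
\]
Thus $\tau_p=0$ for $p\in X$ and $\tau_p=1$ for $p\in Y$. We compute $\gamma_1+\dots+\gamma_p$. The pairs $i<j\leq p$ contribute
\[
-2\sum_{i<j\leq p}\eta_i\eta_j\ep_i\ep_j=-k_p^2+\sum_{i\leq p}\ep_i.
\]
The pairs $i\leq p<j$ contribute $-k_p\tau_p$. The remaining factors contribute $\sum_{i\leq p}\bigl(\ep_i(h_i+l_i-2)-l_i\bigr)$. Altogether
\begin{equation}\label{e:key}
\sum_{i\leq p}(\gamma_i-\beta_i)=-k_p(k_p+\tau_p-e).
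\end{equation}
Since $k_p$ is an integer and $|\tau_p-e|\leq1$, the right-hand side is $\leq0$. Hence $\gamma\leq\beta$.

It remains to find the $\si$ for which \eqref{e:key} vanishes for all $p$. For $p\notin Z$ we have $\tau_p=e$, so the condition is $k_p=0$. Given this, the condition for $p\in Z$ holds automatically. So the set $\{i\mid\ep_i=1\}$ must be a union of blocks $\{i,i+1\}$ with $i\in Z$, where the block for $i=N$ is $\{N\}$. By \eqref{e:leading}, each block contributes the factor $-us^{N-i}$ to the coefficient. For the block $\{N\}$ we use here that $g_Y=1$ when $Z=X$. Finally, the leading term of $m_\nu(q^{\si/2}z)$ is $q^{-\|\nu\|/2}q^{\sum\ep_i\hat\nu_i}z^{\hat\nu}$, to which the block contributes $q^{\nu_i}$. Summing over all unions of blocks gives $q^{-\|\nu\|/2}\prod_{i\in Z}(1-us^{N-i}q^{\nu_i})$.
\end{proof}

We write $\bt^{ad}$ for the result of multiplying $a$ and $d$ by $q^{1/2}$ and the other two parameters by $q^{-1/2}$. The notations $\bt^{bc}$, $\bt^{ab}$, $\bt^{ac}$ have the analogous meaning, and $q^{1/2}\bt$ means that all four parameters are multiplied by $q^{1/2}$. Note that $(\bt^{ad})^{bc}=\bt$.

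\begin{lem}\label{th:adjoint}
Let $f,h\in\cA$. If all parameters involved lie in $(-1,1)$, then
\begin{align*}
\langle D_0(a,d)f,h\rangle_\bt&=\langle f,D_1(q^{-1/2}b,q^{-1/2}c)h\rangle_{\bt^{ad}},\\
\langle R_\bt f,h\rangle_\bt&=q^{|X|/2}\langle f,Lh\rangle_{q^{1/2}\bt}.
\end{align*}
\end{lem}

\begin{proof}
By $\cW$-invariance,
\begin{equation}\label{e:oneterm}
\langle D_gf,h\rangle_\bt=\frac{2^N}{|\cW|}\int_{\TT^N}\Phi_g(z)\Delta(z;\bt)f(q^{1/2}z)h(z)\,dz.
\end{equation}
The denominators of $\Phi_g$ cancel against $\Delta$. Apart from the monomial in $g_X$, the product $\Phi_g\Delta$ consists of factors of three kinds. First, there are the factors depending on $z_i/z_j$, and the factors
\[
(qz_i^2,z_i^{-2})_\infty,\qquad(qz_iz_j,1/z_iz_j)_\infty,\qquad1/(qsz_iz_j,s/z_iz_j)_\infty.
\]
Second, there is a factor $1/(qvz_i,v/z_i)_\infty$ for each parameter $v$ that occurs in $g_i$. Third, there is a factor $1/(vz_i,v/z_i)_\infty$ for each parameter $v$ of $z_i$ that does not occur in $g_i$.

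By the hypothesis no pole is met when all $z_i$ are multiplied by a common number $r$ with $1\leq|r|\leq q^{-1/2}$. So we may substitute $z_i\mapsto q^{-1/2}z_i^{-1}$ in \eqref{e:oneterm}. The product of the factors of the first kind is unchanged. A factor of the second kind becomes one of the third kind, with parameter $q^{1/2}v$. A factor of the third kind becomes one of the second kind, with parameter $q^{-1/2}v$. Moreover $f(q^{1/2}z)h(z)$ becomes $f(z)h(q^{1/2}z)$, and $\prod_{i\in X}z_i^{-1}$ becomes $q^{|X|/2}\prod_{i\in X}z_i$. The result is the expression \eqref{e:oneterm} for the stated right-hand side.
\end{proof}

The next lemma removes the last variable. A prime indicates an object for the variables $z_1,\dots,z_{N-1}$. Thus $X'=Y$ and $Y'=X\setminus\{N\}$: the two sets exchange their roles. For $x\neq0$ let $r_x\colon\cA\to\cA'$ be the algebra homomorphism given by $z_N=x$. Then $r_x=r_{1/x}$.

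\begin{lem}\label{th:restrict}
For generic $a$ and $b$,
\[
r_a\,D_0(a,d)=D_1'(sa,d)\,r_{q^{1/2}a},\qquad
r_b\,D_1(b,c)=(1-bc)\,D_0'(sb,c)\,r_{q^{1/2}b}.
\]
\end{lem}

\begin{proof}
Put $z_N=a$ in $D_0(a,d)f$. The terms with $\si_N=-1$ vanish, because $g_X(1/a)=0$. In the other terms, the factors involving $z_N$ multiply to
\[
\frac{g_X(a)}{1-a^2}\prod_{i\in Y}(1-saz_i^{\si_i})\prod_{i\in X\setminus\{N\}}\frac1{1-az_i^{\si_i}}.
\]
The first factor is $1$. The second changes $g_Y$ into $(1-saz)(1-dz)$, and the third changes $g_X$ into $1$. The other identity is obtained in the same way, with $g_X(b)/(1-b^2)=1-bc$.
\end{proof}

\begin{rem}
The adjoint of an operator contains the parameters which the operator itself does not contain. By \eqref{e:key}, the operator contains one parameter for each set if $e=0$, and two for $X$ and none for $Y$ if $e=1$. The distribution $3+1$ in \eqref{e:weight} is the one for which these two kinds of operators are adjoint to each other.
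\end{rem}

\section{Orthogonality}\label{section:orthogonality}

Write $\nu+1$ for $(\nu_1+1,\dots,\nu_N+1)$. Its exponent vector is $\hat\nu+1_X$, and its spectral point is $q\xi^\nu$.

\begin{prop}\label{th:shift}
If $|a|,|b|,|c|,|d|<q^{1/2}$, then
\begin{align}
D_0(a,d)P_\nu(\bt^{ad})&=q^{-\|\nu\|/2}\pi_Y^\nu(ad)\,P_\nu(\bt),\label{e:s0}\\
D_1(b,c)P_\nu(\bt^{bc})&=q^{-\|\nu\|/2}\pi_X^\nu(bc)\,P_\nu(\bt),\label{e:s1}\\
R_\bt P_\nu(q^{1/2}\bt)&=q^{-\|\nu\|/2}\pi_Y^\nu(A)\,P_{\nu+1}(\bt),\label{e:sR}\\
LP_{\nu+1}(\bt)&=q^{-(\|\nu\|+|X|)/2}\pi_X^\nu(q)\,P_\nu(q^{1/2}\bt).\label{e:sL}
\end{align}
\end{prop}

\begin{proof}
Each left-hand side has the form $DP_\kappa$. By Lemma \ref{th:triangular} its exponents are $\leq\hat\kappa+\beta$, and its leading coefficient is the stated one. By Lemma \ref{th:adjoint}, the adjoint $D^*$ is a multiple of one of the four operators, with $-\beta$ in place of $\beta$. If $\hat\mu<\hat\kappa+\beta$, then all exponents in $D^*m_\mu$ are $<\hat\kappa$. So $D^*m_\mu$ is orthogonal to $P_\kappa$, and $m_\mu$ is orthogonal to $DP_\kappa$. Now use \eqref{e:def}.
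\end{proof}

Define
\[
\cD_\bt=D_0(a,d)\,D_1(q^{-1/2}b,q^{-1/2}c),\qquad
E_\nu=q^{-\|\nu\|}\,\pi_Y^\nu(ad)\,\pi_X^\nu(q^{-1}bc).
\]

\begin{thm}\label{th:difference}
The polynomials satisfy the $q$-difference equation $\cD_\bt P_\nu=E_\nu P_\nu$, and they are mutually orthogonal. Their coefficients are rational functions of $s,a,b,c,d$.
\end{thm}

\begin{proof}
First let $a,b,c,d$ be small. The equation follows from \eqref{e:s1}, applied with $\bt^{ad}$ in place of $\bt$, and \eqref{e:s0}. By Lemma \ref{th:adjoint} the operator $\cD_\bt$ is symmetric for $\langle\cdot,\cdot\rangle_\bt$.

Regard $E_\nu$ as a polynomial in $ad$, $bc$ and $s$. After division by its constant term, its terms linear in $ad$ and in $bc$ give $\sum_{i\in Y}s^{N-i}q^{\nu_i}$ and $\sum_{i\in X}s^{N-i}q^{\nu_i}$. These sums determine $\nu$. So the $E_\nu$ are pairwise distinct polynomials, and the $P_\nu$ are orthogonal for generic small parameters. Both statements extend to $(-1,1)^5$ by analyticity. Finally,
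\begin{equation}\label{e:projector}
P_\nu=\Bigl(\prod_{\mu<\nu}\frac{\cD_\bt-E_\mu}{E_\nu-E_\mu}\Bigr)m_\nu,
\end{equation}
and the matrix of $\cD_\bt$ in the basis $(m_\nu)$ is polynomial in the parameters.
\end{proof}

This proves Theorem \ref{th:main}(i). From now on \eqref{e:s0}--\eqref{e:sL} are read as identities of rational functions.

For $f\in\cA$ put $\ell_\bt(f)=\langle f,1\rangle_\bt/\langle1,1\rangle_\bt$. This is the coefficient of $P_0=1$ in the expansion of $f$ in the $P_\nu$. By \eqref{e:projector}, $P_\nu$ and $\ell_\bt(f)$ are rational in the parameters, with products of differences $E_\nu-E_\mu$ as denominators. In particular, they are regular at the generic point of any irreducible subvariety on which $ad$, $bc$ and $s$ are algebraically independent.

\section{Quadratic norms and special values}\label{section:norms}

In this section we prove parts (ii) and (iii) of Theorem \ref{th:main}. We begin with the hypersurface $ab=1$. On it we put
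\[
\bt=(a,b,c;d),\quad b=a^{-1},\qquad\bt'=(sa,sb,d;c).
\]
The functions $ad,bc,s$ are algebraically independent there, and so are the corresponding functions $sac,sbd,s$ for $\bt'$. Hence $P_\nu(\bt)$, $\ell_\bt$, $P'_\mu(\bt')$ and $\ell'_{\bt'}$ are all defined at a generic point.

\begin{prop}\label{th:collapse}
Let $N\geq2$, and let $(s,\bt)$ be a generic point of the hypersurface $ab=1$. Then
\[
r_aP_\nu(\bt)=\begin{cases}P'_{(\nu_1,\dots,\nu_{N-1})}(\bt')&\text{if $\nu_N=0$},\\ 0&\text{if $\nu_N>0$}.\end{cases}
\]
Consequently $\ell_\bt=\ell'_{\bt'}\circ r_a$.
\end{prop}

\begin{proof}
Since $q^{1/2}a$ is the inverse of $q^{-1/2}b$, the two identities of Lemma \ref{th:restrict} can be composed. They give $r_a\cD_\bt=\widetilde\cD\,r_a$, where
\[
\widetilde\cD=(1-q^{-1}bc)\,D_1'(sa,d)\,D_0'(q^{-1/2}sb,q^{-1/2}c).
\]
Apply \eqref{e:s0} and \eqref{e:s1} in $N-1$ variables, and use the symmetry in the first three parameters. We find that $P'_\mu(\bt')$ is an eigenfunction of $\widetilde\cD$ with eigenvalue
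\[
(1-q^{-1}bc)\,q^{-\|\mu\|}\prod_{i\in Y}(1-sad\,\xi'_i)\prod_{i\in X\setminus\{N\}}(1-q^{-1}sbc\,\xi'_i),
\]
where $\xi'_i=s^{N-1-i}q^{\mu_i}$. This eigenvalue is $E_{(\mu,0)}$.

The $P'_\mu(\bt')$ form a basis of $\cA'$, the $E_\nu$ are distinct, and $\widetilde\cD\,r_aP_\nu=E_\nu\,r_aP_\nu$. It follows that $r_aP_\nu=0$ if $\nu_N>0$, and that $r_aP_{(\mu,0)}$ is a multiple of $P'_\mu$. If a monomial $z^{(\hat\mu,k)}$ occurs in $P_{(\mu,0)}$, then so does $z^{(\hat\mu,-k)}$. Both exponents are $\leq(\hat\mu,0)$, so $k=0$. The multiple is therefore $1$. The last statement follows by expanding in the $P_\nu$.
\end{proof}

The products $C_\pm$ behave in a matching way.

\begin{lem}\label{th:C}
\textup{(a)} For generic $\xi$,
\begin{gather*}
C_+(\xi;\bt)=\pi_Y(ad;\xi)\,C_+(\xi;\bt^{ad})=\pi_X(ab;\xi)\,C_+(\xi;\bt^{ab}),\\
C_-(\xi;\bt^{ad})=\pi_X(q^{-1}bc;\xi)\,C_-(\xi;\bt).
\end{gather*}
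\textup{(b)} For generic $\xi$,
\[
C_+(q\xi;\bt)=\pi_Y(A;\xi)\,C_+(\xi;q^{1/2}\bt),\qquad
C_-(\xi;q^{1/2}\bt)=\pi_X(q;\xi)\,C_-(q\xi;\bt).
\]
\textup{(c)} Let $N\geq2$, $ab=1$ and $\xi=(s\xi',1)$. If the factors depending on $\xi_N$ alone are omitted from $C_\pm(\xi;\bt)$, the result is $C'_\pm(\xi';\bt')$.
\end{lem}

\begin{proof}
Parts (a) and (b) follow from $(x)_\infty=(1-x)(qx)_\infty$, because $\xi_i/\xi_j$ and $A\xi_i\xi_j$ take the same values on both sides.

In (c) we have $A=cd$ and $A'=s^2A$. So the factors belonging to pairs $i<j<N$ agree. For $i<N$, multiply the factors depending on $\xi_i$ alone by those of the pair $(i,N)$. This gives
\[
\begin{array}{c|c|c}
&i\in Y=X'&i\in X\setminus\{N\}=Y'\\ \hline
C_+&(s\xi_i,\ ad\xi_i)_\infty&(ac\xi_i,\ q^{-1}sA\xi_i)_\infty\\
C_-&(qs^{-1}\xi_i,\ bd\xi_i)_\infty&(bc\xi_i,\ s^{-1}cd\xi_i)_\infty
\end{array}
\]
and these are the factors of $C'_\pm(\xi';\bt')$ that depend on $\xi'_i$ alone.
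\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(ii)} and \textup{(iii)}]
Put
\[
F_\nu(\bt)=\langle P_\nu,P_\nu\rangle_\bt\,(C_+C_-)(\xi^\nu;\bt),\qquad
G_\nu(\bt)=(z^*)^{\hat\nu}P_\nu(z^*;\bt)\,\frac{C_+(\xi^\nu;\bt)}{C_+(\xi^0;\bt)}.
\]
We have to show that $F_\nu=G_\nu=1$. By Lemma \ref{th:zero} this holds for $\nu=0$, and
\begin{equation}\label{e:Frational}
F_\nu(\bt)=\ell_\bt(P_\nu^2)\,\frac{(C_+C_-)(\xi^\nu;\bt)}{(C_+C_-)(\xi^0;\bt)}.
\end{equation}
The ratios $C_\pm(\xi^\nu;\bt)/C_\pm(\xi^0;\bt)$ are finite products. So $F_\nu$ and $G_\nu$ are rational functions of $s,a,b,c,d$. We proceed in three steps.

(1) \emph{$F_\nu$ and $G_\nu$ depend only on $s$ and $A$.} Take $f=P_\nu(\bt^{ad})$ and $h=P_\nu(\bt)$ in the first identity of Lemma \ref{th:adjoint}. By \eqref{e:s0} and \eqref{e:s1},
\[
\pi_Y^\nu(ad)\,\langle P_\nu,P_\nu\rangle_\bt=\pi_X^\nu(q^{-1}bc)\,\langle P_\nu,P_\nu\rangle_{\bt^{ad}}.
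\]
Together with Lemma \ref{th:C}(a) this gives $F_\nu(\bt^{ad})=F_\nu(\bt)$. The inverse substitution is $\bt\mapsto\bt^{bc}$, and $F_\nu$ is symmetric in $a,b,c$. So $F_\nu$ is also invariant under $\bt\mapsto\bt^{ab}$ and $\bt\mapsto\bt^{ac}$.

For $G_\nu$, suppose that $g_X$ contains the factor $1-az$. At $z=z^*$ the coefficient $\Phi_g(z^\si)$ vanishes if $\si_N=-1$. It also vanishes if $\si_i=-1$ and $\si_{i+1}=1$, because of the factor $1-sz_{i+1}/z_i$. Hence, for generic $a$ and $s$,
\begin{equation}\label{e:special}
(D_gf)(z^*)=\Phi_g(z^*)\,f(q^{1/2}z^*).
\end{equation}
Taking $f=1$ shows that $\Phi_g(z^*)=\pi_Y^0(ad)$ for $D_0(a,d)$. The point $q^{1/2}z^*$ is the special point for $\bt^{ad}$, and \eqref{e:s0} gives
\[
q^{-\|\nu\|/2}\,\pi_Y^\nu(ad)\,P_\nu(z^*;\bt)=\pi_Y^0(ad)\,P_\nu(q^{1/2}z^*;\bt^{ad}).
\]
By Lemma \ref{th:C}(a) this says that $G_\nu(\bt^{ad})=G_\nu(\bt)$. The same argument with $D_1(a,b)$ and $D_1(a,c)$ gives invariance under $\bt\mapsto\bt^{ab}$ and $\bt\mapsto\bt^{ac}$.

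Composing two of the three substitutions multiplies $a$ by $q$ and divides one of $b,c,d$ by $q$. The powers of $q$ are Zariski dense in $\CC^\times$. So $F_\nu$ and $G_\nu$ are unchanged when $a$ is multiplied, and one of $b,c,d$ is divided, by any non-zero number. This proves the claim.

(2) \emph{$F_{\nu+1}(\bt)=F_\nu(q^{1/2}\bt)$ and $G_{\nu+1}(\bt)=G_\nu(q^{1/2}\bt)$.} The second identity of Lemma \ref{th:adjoint}, with \eqref{e:sR} and \eqref{e:sL}, gives
\[
\pi_Y^\nu(A)\,\langle P_{\nu+1},P_{\nu+1}\rangle_\bt=\pi_X^\nu(q)\,\langle P_\nu,P_\nu\rangle_{q^{1/2}\bt}.
\]
By Lemma \ref{th:C}(b) this is the claim for $F$.

For the operator $R_\bt$, comparison with $D_0(a,d)$ and Lemma \ref{th:zero} show that
\[
\Phi_g(z^*)=(z^*)^{-1_X}\,\pi_X^0(ab)\,\pi_X^0(ac)\,\pi_Y^0(ad)
=(z^*)^{-1_X}\frac{C_+(\xi^0;\bt)}{C_+(\xi^0;q^{1/2}\bt)}.
\]
By \eqref{e:sR} and \eqref{e:special},
\[
q^{-\|\nu\|/2}\,\pi_Y^\nu(A)\,P_{\nu+1}(z^*;\bt)=\Phi_g(z^*)\,P_\nu(q^{1/2}z^*;q^{1/2}\bt).
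\]
By Lemma \ref{th:C}(b) this is the claim for $G$.

(3) \emph{Induction on $N$.} By (2) we may assume that $\nu_N=0$. For $N=1$ this means $\nu=0$, and we are done. Let $N\geq2$ and $\nu=(\mu,0)$. The factors depending on $\xi_N$ alone cancel from the ratios $C_\pm(\xi^\nu;\bt)/C_\pm(\xi^0;\bt)$. So $F_\nu$ and $G_\nu$ are regular at the generic point of the hypersurface $ab=1$.

At that point Proposition \ref{th:collapse} gives $\ell_\bt(P_\nu^2)=\ell'_{\bt'}((P'_\mu)^2)$. It also gives $P_\nu(z^*;\bt)=P'_\mu(as^{N-1},\dots,as;\bt')$, and $(as^{N-1},\dots,as)$ is the special point for $\bt'$. By \eqref{e:Frational}, Lemma \ref{th:C}(c) and the induction hypothesis,
\[
F_\nu(\bt)=F'_\mu(\bt')=1,\qquad G_\nu(\bt)=G'_\mu(\bt')=1\qquad(ab=1).
\]
On this hypersurface $s$ and $A=cd$ are still independent. So (1) implies that $F_\nu=G_\nu=1$ identically.
\end{proof}

\section{The limit $q\to0$ and $p$-adic spherical functions}\label{section:padic}

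In this section $c=d=0$, and $s,a,b\in(-1,1)$ are fixed. Let $\Theta$ be the following list of vectors $\theta$ with parameters $t_\theta$. It contains $e_i\pm e_j$ with parameter $s$ for all $i<j$ with $i\not\sim j$. For each $i\in X$ it contains $e_i$ twice, with parameters $a$ and $b$. Define
\begin{equation}\label{e:S}
\bc(z)=\frac{\prod_{\theta\in\Theta}(1-t_\theta z^{-\theta})}{\prod_{\alpha\in R^+}(1-z^{-\alpha})},\qquad
S_\nu(z)=\sum_{w\in\cW}w\bigl(z^{\hat\nu}\bc(z)\bigr).
\end{equation}
As $q\downarrow0$, the weight function converges uniformly on $\TT^N$ to $1/\bigl(\bc(z)\bc(z^{-1})\bigr)$. We denote the corresponding form by $\langle\cdot,\cdot\rangle_0$. Let $n_l(\nu)$ be the number of $i\leq N$ with $\nu_i=l$, and put
\[
v_\nu=\prod_{i\in X,\ \nu_i=0}(1-abs^{N-i})\ \prod_{l\geq0}\ \prod_{j=1}^{\lfloor n_l(\nu)/2\rfloor}(1-s^{2j}).
\]

\begin{thm}\label{th:padic}
For all partitions $\mu,\nu$ with at most $N$ parts,
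\[
\lim_{q\downarrow0}P_\nu(z;a,b,0;0)=v_\nu^{-1}S_\nu(z),\qquad
\langle S_\nu,S_\mu\rangle_0=\delta_{\mu\nu}\,v_\nu.
\]
\end{thm}

\begin{proof}
The Gram matrices of the $m_\mu$ converge to a positive definite limit. So $P_\nu$ converges to the polynomial $P_\nu^0$ defined by \eqref{e:def} for $\langle\cdot,\cdot\rangle_0$. By Theorem \ref{th:main} the $P^0_\nu$ are orthogonal, and
\[
\langle P_\nu^0,P_\nu^0\rangle_0^{-1}=\prod_{i\in X,\ \nu_i=0}(1-abs^{N-i})\
\frac{\prod_{i\not\sim j,\ \nu_i=\nu_j}(1-s^{j-i+1})}{\prod_{i\sim j,\ \nu_i=\nu_j}(1-s^{j-i})}=v_\nu.
\]
The last equality is the telescoping of Lemma \ref{th:zero}. It remains to show that $S_\nu=v_\nu P_\nu^0$.

We have $\rho=\frac12\sum_{\theta\in\Theta}\theta$, since the $i$th coordinate of both sides is $1+\lfloor(N-i)/2\rfloor$. Hence $\delta\bc$ is a combination of monomials with exponents $\frac12\sum\pm\theta$. This set of exponents is $\cW$-stable, and all its elements are $\leq\rho$. So all exponents in $\delta S_\nu=\sum_w\det(w)\,w(z^{\hat\nu}\delta\bc)$ are $\leq\hat\nu+\rho$. It follows that $S_\nu$ is a combination of the $m_\mu$ with $\mu\leq\nu$.

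By $\cW$-invariance,
\[
\langle S_\nu,m_\mu\rangle_0=\int_{\TT^N}\frac{z^{\hat\nu}m_\mu(z)}{\bc(z^{-1})}\,dz.
\]
On $\TT^N$ the function $1/\bc(z^{-1})$ has an absolutely convergent expansion $1+\sum_{\gamma>0}c_\gamma z^\gamma$. All exponents in $m_\mu$ are $\geq-\hat\mu$. So the integral is $0$ for $\mu<\nu$ and $1$ for $\mu=\nu$. Thus $S_\nu=P_\nu^0/\langle P_\nu^0,P_\nu^0\rangle_0$.
\end{proof}

\begin{rem}
The sums $S_\nu$ are polynomial in $a$ and $b$. For $(a,b)=(1,-1)$ the factors $(1-az_i^{-1})(1-bz_i^{-1})$ in \eqref{e:S} cancel the roots $2e_i$ with $i\in X$. What remains is the root system $D_{|X|}\times C_{|Y|}$ of the dual group of $SO(N+1)\times SO(N)$, and the numerator runs over half of the weights of the tensor product of its two standard representations.

Let $s=p^{-1/2}$. Then $\bc$ is the $c$-function in the formula of Kato, Murase and Sugano \cite{KMS} for the split pair $SO(N)\subset SO(N+1)$, over a local field whose residue field has $p$ elements. Up to a power of $p$ and a factor independent of $\nu$, $S_\nu(z)$ is the value of their spherical function with Satake parameter $z$ at the point labelled by $\hat\nu$, symmetrized under the outer automorphism of the even orthogonal group. See also \cite{Sak}. For $\nu=0$, Theorem \ref{th:padic} reduces to the product formula for the normalizing sum $\sum_ww(\bc)$.
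\end{rem}

\section{The limit $q\to1$ and matrix-vector pairs}\label{section:real}

Let $\bar P_\nu$ be the homogeneous component of $P_\nu$ of highest degree $\|\nu\|$, and define $\bar m_\nu$ in the same way. These are semisymmetric polynomials. The $\bar m_\nu$ form a basis of the space of all such polynomials.

We recall the following result of Knop \cite{Kn}. Let $r>0$. For each $\nu$ there is a unique semisymmetric polynomial $R_\nu(w;r)$ of degree at most $\|\nu\|$ in which $w^{\hat\nu}$ has coefficient $1$ and which vanishes at the points
\begin{equation}\label{e:nodes}
\bigl(\kappa_i+r(N-i)\bigr)_{i=1}^N\qquad(\|\kappa\|\leq\|\nu\|,\ \kappa\neq\nu).
\end{equation}
Its highest component $\bar R_\nu$ is the semisymmetric Jack polynomial. For $r=1/2$ and $r=1$ the $\bar R_\nu$ are the spherical polynomials of the multiplicity-free actions on pairs consisting of a vector and a rectangular, respectively skew-symmetric, matrix.

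\begin{thm}\label{th:real}
Let $r>0$, $s=q^r$ and $a,b,c,d\in(-1,1)$. Then
\[
\lim_{q\uparrow1}\bar P_\nu(w;\bt)=\bar R_\nu(w;r).
\]
\end{thm}

\begin{proof}
We show that $\bar P_\nu$ is the highest component of an interpolation polynomial whose nodes tend to \eqref{e:nodes}. For a subset $I\subset\{1,\dots,N\}$, put $k=|I\cap X|$ and $l=|I\cap Y|$. We identify $I$ with the sign vector $\si$ for which $I=\{i\mid\si_i=1\}$.

(1) Replace $z$ by $Tz$ and let $T\to\infty$. In $D_0(a,d)$ the coefficient $\Phi_g(z^\si)$ has order $T^{-(k-l)^2}$, and its leading term contains the parameters $a,d$ only through $a^kd^l$. In $D_1(b,c)$ it has order $T^{-(k-l)(k-l-1)}$, and its leading term contains $b,c$ only through $(bc)^k$. Consequently the matrix entries of these operators between $m_\nu$ and $m_\mu$ with $\|\mu\|=\|\nu\|$ depend on $a,b,c,d$ only through $ad$, respectively $bc$.

(2) Consider $D_j(T,u/T)$, $j=0,1$, at the point $z=Tx$, and let $T\to\infty$. Put $Z=Y$ for $j=0$ and $Z=X$ for $j=1$. In both cases $\Phi_g(z^\si)$ has order $T^{-(k-l)(k-l-1)}$. So only the sets $I$ with $k-l\in\{0,1\}$ survive, and for these the limit is
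\[
\Phi_I(x)=M_I(x)\prod_{i\in I\cap Z}(1-ux_i)\prod_{i\in X\setminus I}(1-x_i^{-1})
\prod_{\substack{i\in I,\ i'\notin I\\ i-i'\text{ odd}}}\Bigl(1-\frac{sx_i}{x_{i'}}\Bigr)
\prod_{\substack{i\in I,\ i'\notin I\\ i-i'\text{ even}}}\Bigl(1-\frac{x_i}{x_{i'}}\Bigr)^{-1}.
\]
Here $M_I(x)$ is $\pm s^{kl}\prod_{i\in I\cap X}x_i^{-1}$ if $k=l+1$, and $\pm s^{kl}\prod_{i\in I\cap Y}x_i^{-1}$ if $k=l$. Define
\[
(K_j(u)f)(x)=\sum_{I\colon k-l\in\{0,1\}}\Phi_I(x)f(x^I),
\]
where $x^I$ is obtained from $x$ by dividing the $x_i$ with $i\notin I$ by $q$. Since $T^{-\|\nu\|}m_\nu(Tx)\to\bar m_\nu(x)$, we have
\[
K_j(u)\bar m_\nu=\lim_{T\to\infty}(q^{1/2}T)^{-\|\nu\|}\bigl(D_j(T,u/T)m_\nu\bigr)(Tx).
\]
By Lemma \ref{th:triangular}, $K_j(u)\bar m_\nu$ is a combination of the $\bar m_\mu$ with $\mu\leq\nu$, and the diagonal coefficient is $q^{-\|\nu\|}\pi^\nu_Z(u)$. By (1), the entries with $\|\mu\|=\|\nu\|$ are $q^{-\|\nu\|/2}$ times those of $D_j$.

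Put $K=K_0(ad)K_1(q^{-1}bc)$. Its diagonal coefficients $q^{-\|\nu\|}E_\nu$ are distinct for generic $a,b,c,d$. For such parameters $K$ has an eigenfunction $P^*_\nu=\bar m_\nu+\sum_{\mu<\nu}c_\mu\bar m_\mu$. By Theorem \ref{th:difference} its highest component is $\bar P_\nu$.

(3) Evaluate $K_j(u)f$ at $x=\xi^\kappa$, for a partition $\kappa$. No denominator vanishes, because the coordinates of $\xi^\kappa$ are distinct. Let $J$ be the complement of $I$. If $\kappa-1_J$ is not a partition, then $\Phi_I(\xi^\kappa)=0$, through the factor $1-x_N^{-1}$ or a factor $1-sx_{i+1}/x_i$. The condition $k-l\in\{0,1\}$ implies that $J$ contains at least as many odd as even indices. So $\|\kappa-1_J\|<\|\kappa\|$ unless $J$ is empty.

For empty $J$ the coefficient is a constant times $\pi_Z(u;x)\prod_{i\text{ odd}}x_i^{-1}$. Taking $f=1$ and $\kappa=0$ fixes the constant, and shows that the value at $\xi^\kappa$ is $q^{-\|\kappa\|}\pi_Z^\kappa(u)$. Hence $(Kf)(\xi^\kappa)$ equals $q^{-\|\kappa\|}E_\kappa f(\xi^\kappa)$ plus a combination of values $f(\xi^{\kappa'})$ with $\|\kappa'\|<\|\kappa\|$.

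Suppose that $\|\kappa\|$ is minimal among the $\kappa$ with $P^*_\nu(\xi^\kappa)\neq0$. Then $\kappa$ and $\nu$ give the same eigenvalue of $K$, so $\kappa=\nu$. It follows that
\[
P^*_\nu(\xi^\kappa)=0\qquad(\|\kappa\|\leq\|\nu\|,\ \kappa\neq\nu).
\]

(4) The polynomial $(q-1)^{-\|\nu\|}P^*_\nu(1+(q-1)w_1,\dots,1+(q-1)w_N)$ is semisymmetric of degree $\|\nu\|$, with highest component $\bar P_\nu(w)$. It vanishes at the points with coordinates $(q^{\kappa_i+r(N-i)}-1)/(q-1)$, which tend to \eqref{e:nodes}. These conditions, together with the normalization of the coefficient of $w^{\hat\nu}$, form a square linear system. By Knop's result its limit is non-singular. So for $q$ close to $1$ the system has a unique solution, and this solution tends to $R_\nu$. In particular $\bar P_\nu$ is then independent of the generic parameters $a,b,c,d$. By continuity the conclusion holds for all of them.
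\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Arthamonov and Sh. Shakirov, \emph{Genus two generalization of $A_1$ spherical DAHA}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 17.

\bibitem{vD} J. F. van Diejen, \emph{Self-dual Koornwinder--Macdonald polynomials}, Invent. Math. \textbf{126} (1996), 319--339.

\bibitem{DS} M. S. Dijkhuizen and J. V. Stokman, \emph{Some limit transitions between $BC$ type orthogonal polynomials interpreted on quantum complex Grassmannians}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 451--500; arXiv:math/9806123.

\bibitem{GR} G. Gasper and M. Rahman, \emph{Some systems of multivariable orthogonal Askey--Wilson polynomials}, in: Theory and Applications of Special Functions, Dev. Math. \textbf{13}, Springer, 2005, 209--219.

\bibitem{GP} B. H. Gross and D. Prasad, \emph{On the decomposition of a representation of $SO_n$ when restricted to $SO_{n-1}$}, Canad. J. Math. \textbf{44} (1992), 974--1002.

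\bibitem{G1} R. A. Gustafson, \emph{A generalization of Selberg's beta integral}, Bull. Amer. Math. Soc. \textbf{22} (1990), 97--105.

\bibitem{G2} R. A. Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 69--119.

\bibitem{H} S. Han, \emph{Spherical functions of the quantum symmetric pair of type FII}, arXiv:2611.19024.

\bibitem{KMS} S. Kato, A. Murase and T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. \textbf{55} (2003), 1--64.

\bibitem{Kn} F. Knop, \emph{Semisymmetric polynomials and the invariant theory of matrix vector pairs}, Represent. Theory \textbf{5} (2001), 224--266.

\bibitem{KV} H. T. Koelink and J. Van der Jeugt, \emph{Convolutions for orthogonal polynomials from Lie and quantum algebra representations}, SIAM J. Math. Anal. \textbf{29} (1998), 794--822.

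\bibitem{K} T. H. Koornwinder, \emph{Askey--Wilson polynomials for root systems of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem{L} G. Letzter, \emph{Quantum zonal spherical functions and Macdonald polynomials}, Adv. Math. \textbf{189} (2004), 88--147.

\bibitem{M} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), Art. B45a.

\bibitem{NDS} M. Noumi, M. S. Dijkhuizen and T. Sugitani, \emph{Multivariable Askey--Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. \textbf{14} (1997), 167--177.

\bibitem{O} U. Onn, \emph{From $p$-adic to real Grassmannians via the quantum}, Adv. Math. \textbf{204} (2006), 152--175.

\bibitem{R1} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10} (2005), 63--132.

\bibitem{R2} E. M. Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. \textbf{171} (2010), 169--243.

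\bibitem{Sahi} S. Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann. of Math. \textbf{150} (1999), 267--282.

\bibitem{Sak} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. \textbf{135} (2013), 1291--1381.

\bibitem{Sch} P. Schl\"osser, \emph{Zonal spherical functions of quantum symmetric pairs}, arXiv:2606.27901.

\bibitem{Sh} T. Shoji, \emph{Macdonald functions associated to complex reflection groups}, J. Algebra \textbf{260} (2003), 426--448.

\end{thebibliography}
\end{document}
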